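\documentclass[11pt]{article}

\usepackage{amssymb,latexsym,amsmath}

\title{On a short proof of the classification of magnetic star products
       over cotangent bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\im}{\mathrm{i}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathsf{id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cinf}{\mathcal{C}^\infty}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Hh}{\mathsf{H}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\dl}{\lambda\partial_\lambda}
\newcommand{\brac}[1]{\left\langle{#1}\right\rangle}
\newcommand{\starB}{\mathbin{\star_\kappa^B}}

\newenvironment{proof}{\noindent{\sc Proof:}}{\hspace*{\fill}$\square$\medskip}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
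\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
Bordemann, Neumaier, Pflaum and Waldmann attached a strongly closed star
product $\starB$ on $T^*Q$ to each formal series $B$ of closed two-forms on
$Q$ and each $\kappa\in[0,1]$. They proved that its Deligne class is
$[\pi^*B]/\im\lambda$ and that these products exhaust the equivalence classes
of star products for $\omega+\pi^*B_0$. We give a short and elementary proof of
this theorem. The product is read as composition of differential operators,
and testing on a plane wave identifies it locally with the flat standard
ordered product. The local Euler derivations become
$\lambda\partial/\partial\lambda$. The commutators of the canonical coordinates
supply the constant term of the class and also show that no equivalence class
is missed. Neither Fedosov's construction nor the general classification of
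star products is needed.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{\numberline{}Introduction}

The star products of {\sc Bayen} et al.\ \cite{BFFLS} on a symplectic manifold
are classified by formal series of de Rham classes (see {\sc Deligne}
\cite{Del}, {\sc Fedosov} \cite{Fed} and {\sc Bertelson--Cahen--Gutt}
\cite{BCG}). On a cotangent bundle $\pi:T^*Q\to Q$ these classes have a
physical meaning, since they come from magnetic fields on $Q$.

This was made precise by {\sc Bordemann--Neumaier--Pflaum--Waldmann}
\cite[Thms.~4.1, 4.6, Prop.~4.8]{BNPW}. Fix a torsion-free connection, a
positive density on $Q$ and a number $\kappa\in[0,1]$. Their theorem assigns to
every series $B=B_0+\lambda B_1+\cdots$ of closed two-forms with real $B_0$ an
explicit star product $\starB$ on $(T^*Q,\omega+\pi^*B_0)$. This product is
strongly closed, its characteristic class is
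\[
   c(\starB)=\frac{[\pi^*B]}{\im\lambda},
\]
and every star product on $(T^*Q,\omega+\pi^*B_0)$ is equivalent to one of this
form.

The proof in \cite{BNPW} has five ingredients:
\begin{enumerate}
\item the Fedosov type construction of the product for $B=0$ in \cite{BNW1};
\item a theory of quantized fiber translations, obtained from a Heisenberg
      equation;
\item a second order expansion of $\starB$, whose details are omitted there;
\item the classification of star products on arbitrary symplectic manifolds;
\item the trace theorem for homogeneous star products in \cite{BNW2}.
\end{enumerate}
The later account of {\sc Kowalzig--Neumaier--Pflaum} \cite[Sect.~2.1]{KNP}
keeps this construction and quotes the value of the class. Related formulas for
the class are due to {\sc Bressler--Donin} \cite{BD} for polarized star
products and to {\sc Braden--Proudfoot--Webster} \cite[Prop.~4.4]{BPW} for
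twisted differential operators on algebraic varieties. They rest on Fedosov's
method and its algebraic version.

The proof given here needs none of the five ingredients. Besides the Poincar\'e
lemma and the definition of the class, it uses one textbook fact, the
description of the Hochschild two-cocycles of $\Cinf(M)$. The two quoted items
are stated in Section~\ref{StarSec}, after some notation in
Section~\ref{PrelimSec}.

In Section~\ref{QuantSec} we quantize polynomials in the momenta by a single
formula, in which a local potential of $B$ is integrated along geodesics. The
central step is Lemma~\ref{KeyLem}. It applies the resulting operator to a
plane wave and thereby identifies the product, in each chart, with the flat
one. This gives associativity, bidifferentiality and the trace property
together. We also check that our product equals that of \cite{BNPW}. In
Section~\ref{ClassSec} the class is obtained by differentiating a gauge
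transformation with respect to $\lambda$ and by reading off the commutator of
two momenta. The same commutator drives a short induction which produces $B$
from an arbitrary star product. The formal representations on line bundles
follow in Section~\ref{RepSec}. The GNS constructions and the analytic results
of \cite{BNPW} are not treated.

Most of the tools are old, and our contribution is the way they are combined.
Symbol calculi based on geodesics were developed by {\sc Widom} \cite{Wid},
{\sc Safarov} \cite{Saf}, {\sc Pflaum} \cite{Pfl} and {\sc Voronov} \cite{Vor},
and a kernel formula like that of Lemma~\ref{WeakLem} appears in
\cite[Sect.~10]{BNPW}. For $B=0$ the description of the product by composition
of operators is in \cite{BNW1,KNP}. Line integrals of the potential are the
basis of the magnetic calculi of {\sc M\u{a}ntoiu--Purice} \cite{MP} and
{\sc Karasev--Osborn} \cite{KO}. That operators lowering the degree in the
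momenta do not affect integrals was used in \cite{BNW2}. The \v{C}ech
computation has the same outline as in \cite{BNPW}. Passing to the opposite
algebra is a known device for the constant term of the class
(cf.~\cite{BD,NT}). Finally, the induction in Theorem~\ref{ExhaustThm} is the
classical obstruction argument (cf.~\cite{BCG,GR}), which we carry out in full.

\section{Preliminaries}
\label{PrelimSec}

Throughout, $\nabla$ is a torsion-free connection and $\mu$ a smooth positive
density on $Q$, and $\kappa\in[0,1]$ is fixed. We sum over repeated indices,
omit $\pi^*$ in front of functions, and put
\[
   \eps=-\im\lambda,\qquad \omega=dq^j\wedge dp_j,\qquad
   \varpi=\omega+\pi^*B_0 .
\]
Hamiltonian vector fields are defined by $i_{X_f}\varpi=df$, so that
$\{f,g\}=\varpi(X_f,X_g)=X_gf$ and $X_{\{f,g\}}=-[X_f,X_g]$. The fields
$X_{q^j}$ are vertical and $X_{p_j}$ projects to $\partial_{q^j}$. For a
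two-form $b$ on $Q$ with components $b_{jk}=b(\partial_j,\partial_k)$ this
gives
\begin{equation}\label{bOnCoord}
   \pi^*b\,(X_{q^j},\cdot\,)=0,\qquad \pi^*b\,(X_{p_j},X_{p_k})=b_{jk}.
\end{equation}

Let $U\subset Q$ be a chart domain, and let $\Pol(U)$ be the space of
polynomials in $p$ with coefficients in $\Cinf(U)[[\lambda]]$. Every finite jet
on $T^*U$ is the jet of such a polynomial. Hence \emph{identities between
formal series of differential or bidifferential operators need only be checked
on} $\Pol(U)$. We use this without further mention.

The symbol of a differential operator $D=\sum_\alpha c_\alpha(\eps\partial)^\alpha$
with coefficients in the Laurent series $\Cinf(U)(\!(\lambda)\!)$ is
\begin{equation}\label{Symbol}
   \sigma(D)(x,\xi)=\sum_\alpha c_\alpha(x)\xi^\alpha
   =D\big(\eu^{\xi\cdot(q-x)/\eps}\big)(x).
\end{equation}
By the Leibniz rule $\sigma(DD')=\sigma(D)\bullet\sigma(D')$, where
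\begin{equation}\label{Flat}
   f\bullet g=\sum_\alpha\frac{\eps^{|\alpha|}}{\alpha!}\,
   \partial_p^\alpha f\,\partial_q^\alpha g
\end{equation}
is the flat standard ordered star product on $(T^*U,\omega)$. The operator
$\Hh=\dl+p_j\partial_{p_j}$ is a derivation of $\bullet$, and
$\sigma(\dl D)=\Hh\sigma(D)$.

For $u\in\Cinf(U)(\!(\lambda)\!)$ we give a meaning to $D^u=\eu^{-u}D\eu^{u}$ by
setting $(D^u\psi)(x)=D(\eu^{u-u(x)}\psi)(x)$. Here, as in (\ref{Symbol}), only
finitely many terms of the exponential series contribute. The map
$D\mapsto D^u$ is the automorphism which fixes functions and sends $\partial_j$
to $\partial_j+\partial_ju$. On these generators, and hence in general, one has
\begin{equation}\label{DerivConj}
   \dl(D^u)=(\dl D)^u-[\dl u,D^u].
\end{equation}

Next let $K(x,v)$ and $G(x,v)$ be formal power series in $v\in T_xU$ with
coefficients in $\Cinf(U)(\!(\lambda)\!)$. For a polynomial $f$ in $p$ the
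function
\begin{equation}\label{Pairing}
   \brac{f,K}(x)=f(x,\eps\partial_v)K(x,v)\big|_{v=0}
   =K(x,\eps\partial_p)f(x,p)\big|_{p=0}
\end{equation}
does not depend on the coordinates. From the two expressions one reads off
\begin{equation}\label{Rules}
   \brac{f,GK}=\brac{G(q,\eps\partial_p)f,K},\quad
   \brac{f,\eps\partial_{v^j}K}=\brac{p_jf,K},\quad
   \big\langle f,\eu^{\xi\cdot v/\eps}\big\rangle(x)=f(x,\xi).
\end{equation}

The geodesic spray $Z=v^j\partial_{q^j}-\Gamma^l_{jk}v^jv^k\partial_{v^l}$
raises the degree in $v$ by one. So $\Phi_t=\exp(tZ)$ is an automorphism of the
algebra of series $K$, namely the Taylor expansion of the pull-back by the
geodesic flow. We regard functions and one-forms on $U$ as functions on $TU$ of
degree $0$ and $1$ in $v$. Thus $Z\psi=d\psi$, and $\Phi_t\psi$ is the Taylor
series of $\psi(\exp_xtv)$.

Writing $\mu=m\,|dq|$ we put
\begin{equation}\label{DeltaDef}
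   \Delta=m^{-1}\partial_{q^j}\,m\,\partial_{p_j}
   +\Gamma^l_{jk}\,p_l\,\partial_{p_j}\partial_{p_k},
   \qquad N=\exp(\kappa\eps\Delta).
\end{equation}
By (\ref{Rules}) we have
$\brac{f,ZK}=\langle\eps\partial_{p_j}f,\partial_{q^j}K\rangle
-\langle\eps\Gamma^l_{jk}p_l\partial_{p_j}\partial_{p_k}f,K\rangle$.
If $K$ has compact support in $x$, an integration by parts in the first term
yields
\begin{equation}\label{Transpose}
   \int\brac{\eps\Delta f,K}\mu=-\int\brac{f,ZK}\mu,
   \qquad\mbox{hence}\qquad
   \int\brac{Nf,K}\mu=\int\brac{f,\Phi_{-\kappa}K}\mu .
\end{equation}
This characterizes $\Delta$, so $\Delta$ and $N$ are defined on all of $T^*Q$.

\section{Star products and Deligne's class}
\label{StarSec}

A \emph{star product} on a symplectic manifold $(M,\varpi)$ is an associative
$\C[[\lambda]]$-bilinear product $f\star g=fg+\sum_{r\ge1}\lambda^rC_r(f,g)$
with unit $1$, bidifferential $C_r$, and $C_1(f,g)-C_1(g,f)=\im\{f,g\}$. A
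series $E=\id+O(\lambda)$ of differential operators with $E1=1$ transforms it
into the \emph{equivalent} product $E^{-1}(Ef\star Eg)$. It is \emph{strongly
closed} if commutators of compactly supported functions have integral zero for
the Liouville measure. It is of \emph{Weyl type} if
$C_r(f,g)=(-1)^rC_r(g,f)$ and $C_r$ is real for even $r$ and imaginary for odd
$r$.

We recall the definition of the characteristic class from \cite{Del,GR}, with
the signs of \cite{BNPW}. A local \emph{Euler derivation} is a derivation of
$\star$ of the form $\dl+X+\sum_{r\ge1}\lambda^rD_r$, where the $D_r$ are
differential operators and $X$ is a vector field with $\Lie_X\varpi=\varpi$.
Euler derivations $\Hh_j$ on the members of a good cover satisfy
$\Hh_j-\Hh_i=\lambda^{-1}\ad_\star(d_{ij})$ for some formal functions $d_{ij}$.
The constants $d_{ij}+d_{jk}+d_{ki}$ form a \v{C}ech cocycle, whose class is
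called $d(\star)$. If $C_1$ is antisymmetric, then
\begin{equation}\label{C2}
   C_2(f,g)-C_2(g,f)=\vartheta(X_f,X_g)
\end{equation}
for a closed two-form $\vartheta$. The class
$c(\star)\in[\varpi]/\im\lambda+H^2(M,\C)[[\lambda]]$ is then determined by
\begin{equation}\label{ClassDef}
   \lambda^2\partial_\lambda c(\star)=d(\star),\qquad
   \mbox{constant term of }c(\star)=[\vartheta].
\end{equation}
It is independent of all choices and invariant under equivalence. For general
$C_1$ one computes it from an equivalent product with antisymmetric $C_1$.
\v{C}ech and de Rham classes are identified as follows: if $B=dA^j$ and
$A^j-A^i=dc^{ij}$, then $[B]=[c^{ij}+c^{jk}+c^{ki}]$.

The other fact we quote is the Hochschild--Kostant--Rosenberg theorem in degree
two, in the form due to {\sc Vey} \cite{Vey} (see also \cite[Sect.~2]{GR}). If
a bidifferential operator $C$ on a manifold satisfies the cocycle identity
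$fC(g,h)-C(fg,h)+C(f,gh)-C(f,g)h=0$, then
\begin{equation}\label{HKR}
   C(f,g)=f\,Sg-S(fg)+(Sf)\,g+\Lambda(df,dg)
\end{equation}
for a differential operator $S$ and a bivector field $\Lambda$. Note that
$S1=C(1,1)$.

\section{Quantization along geodesics}
\label{QuantSec}

Let $B$ be a formal series of closed two-forms on $Q$ with real $B_0$. Let $U$
be a chart domain on which $B=dA$, where $A=A_0+\lambda A_1+\cdots$ and $A_0$
is real. The integral of $A$ along the geodesic from $x$ to $\exp_xv$ has the
Taylor series $a=\int_0^1\Phi_tA\,dt$. Since $a$ vanishes at $v=0$, the series
$\eu^{a/\eps}$ is defined. For $f\in\Pol(U)$ we define a differential operator
on $U$ by
\begin{equation}\label{RhoDef}
   \varrho^A(f)\psi=\big\langle Nf,\ \eu^{a/\eps}\,\Phi_1\psi\big\rangle .
\end{equation}
No coordinates enter this formula. Adding $dc$ to $A$ adds $\Phi_1c-c$ to $a$,
so
\begin{equation}\label{Gauge}
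   \varrho^{A+dc}(f)=\varrho^A(f)^{c/\eps}.
\end{equation}
For a function $u$ on $U$ and for the momenta one finds
\begin{equation}\label{Generators}
   \varrho^A(u)=u,\qquad
   \varrho^A(p_j)=\eps\partial_j+A(\partial_j)+\kappa\eps\,\partial_j\log m .
\end{equation}

Call a differential operator on $T^*U$ \emph{lowering} if it is a finite sum of
terms $c(q)\,p^\alpha\partial_p^\beta\partial_q^\gamma$ with $|\alpha|<|\beta|$.
Such operators are closed under composition and strictly lower the degree of
polynomials in $p$. Integration by parts in $p$ shows that they send compactly
supported functions to functions with $\int dq\,dp=0$. The operator $\Delta$ is
lowering. Finally let $\tau(x,p)=(x,p+A_0(x))$. This map preserves $dq\,dp$ and
satisfies $\tau^*\varpi=\omega$.

\begin{lemma}\label{KeyLem}
There are lowering operators $S_r$ of order at most $2r$ such that
\begin{equation}\label{TDef}
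   \sigma\big(\varrho^A(f)\big)=Tf\quad\mbox{for all }f\in\Pol(U),\qquad
   T=\tau^*\circ\Big(\id+\sum_{r\ge1}\lambda^rS_r\Big).
\end{equation}
The map $T$ is bijective on $\Cinf(T^*U)[[\lambda]]$ and on $\Pol(U)$. In
particular $\varrho^A$ is injective.
\end{lemma}
\begin{proof}
Insert the plane wave $\psi=\eu^{\xi\cdot(q-x)/\eps}$ into (\ref{RhoDef}). Over
the point $x$ we have
\[
   \eu^{a/\eps}\,\Phi_1\psi=\eu^{R/\eps}\,\eu^{(\xi+A_0(x))\cdot v/\eps},\qquad
   R(x,\xi,v)=\xi\cdot(\exp_xv-x-v)+a(x,v)-A_0(x)\cdot v .
\]
So (\ref{Symbol}) and (\ref{Rules}) give
\[
   \sigma\big(\varrho^A(f)\big)(x,\xi)
   =\Big(\eu^{R(x,\xi,\eps\partial_p)/\eps}Nf\Big)(x,p)\Big|_{p=\xi+A_0(x)} .
\]
A monomial of $R$ either has degree at least two in $v$ and at most one in
$\xi$, or it is linear in $v$, free of $\xi$ and divisible by $\lambda$. Hence
$R(x,\xi,\eps\partial_p)/\eps$ is a power series in $\lambda$ without constant
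term, and its $r$-th coefficient is a finite sum of terms
$c(x)\xi^\alpha\partial_p^\beta$ with $|\alpha|<|\beta|\le2r$. The same is then
true of its exponential minus the identity. Substituting $\xi=p-A_0(x)$ turns
these terms into lowering operators. Composing with $N$ we obtain
(\ref{TDef}). The map $T$ is invertible because $\tau^*$ is, and it is
bijective on $\Pol(U)$ because $T-\id$ lowers the degree there.
\end{proof}

\begin{theorem}\label{StarThm}
There is a unique star product $\starB$ on $(T^*Q,\varpi)$ such that, for all
$U$ and $A$ as above, $\Pol(U)$ is a subalgebra on which
\begin{equation}\label{Mult}
   \varrho^A(f\starB g)=\varrho^A(f)\varrho^A(g).
\end{equation}
It is strongly closed, and the canonical coordinates have the commutators
\begin{equation}\label{CCR}
   [q^j,q^k]=0,\qquad [p_j,q^k]=\eps\,\delta_j^k,\qquad
   [p_j,p_k]=\eps\,B_{jk}.
\end{equation}
\end{theorem}
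\begin{proof}
On $T^*U$ put $f\starB g=T^{-1}(Tf\bullet Tg)$. By the form of $T$ this is a
star product for $\varpi$, and it satisfies (\ref{Mult}). Since $\varrho^A$ is
injective, (\ref{Mult}) determines the product. It therefore does not depend on
the coordinates. Nor does it depend on $A$: two potentials differ locally by
some $dc$, and (\ref{Gauge}) changes $\varrho^A$ by an automorphism. So the
local products glue. The relations (\ref{CCR}) follow from (\ref{Generators}).

To prove closedness we may assume, by a partition of unity on $Q$, that $f$ has
compact support in some $T^*U$. The Liouville measure is $dq\,dp$, and $T$
preserves integrals by (\ref{TDef}). So it suffices to treat $\bullet$. But
integration by parts gives
$\int\partial_p^\alpha f\,\partial_q^\alpha g
=\int\partial_q^\alpha f\,\partial_p^\alpha g$.
\end{proof}

The dependence on $B$ is controlled by the next lemma.

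\begin{lemma}\label{StableLem}
If $B'\equiv B$ modulo $\lambda^k$ with $k\ge1$, then
$\star_\kappa^{B'}\equiv\star_\kappa^B$ modulo $\lambda^{k+1}$. If in addition
$B'-B$ is exact, the two products are equivalent.
\end{lemma}
\begin{proof}
Locally $B'=B+d\eta$ with $\eta=O(\lambda^k)$. Put
$a_\eta=\int_0^1\Phi_t\eta\,dt$. By (\ref{Rules}) we have
$\varrho^{A+\eta}=\varrho^A\circ E$, where
\[
   E=N^{-1}\exp\big(a_\eta(q,\eps\partial_p)/\eps\big)N
    =\id+\lambda^kY+O(\lambda^{k+1})
\]
and $Y$ is a vertical vector field. Hence
$f\star_\kappa^{B'}g=E^{-1}(Ef\starB Eg)$. The terms containing $Y$ cancel in
order $\lambda^k$, as $Y$ is a derivation of the pointwise product. If $\eta$
is globally defined, so is $E$.
\end{proof}

The operator $N$ merely moves the base point along the geodesic. To express
this, put $a_\kappa=\Phi_{-\kappa}a=\int_{-\kappa}^{1-\kappa}\Phi_tA\,dt$.

\begin{lemma}\label{WeakLem}
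For $f\in\Pol(U)$ and functions $\varphi,\psi$ with compact support in $U$ one
has
\begin{equation}\label{Weak}
   \int\varphi\,\varrho^A(f)\psi\;\mu
   =\int\big\langle f,\ \eu^{a_\kappa/\eps}\,(\Phi_{-\kappa}\varphi)\,
   (\Phi_{1-\kappa}\psi)\big\rangle\,\mu .
\end{equation}
\end{lemma}
\begin{proof}
Apply (\ref{Transpose}) to $K=\varphi\,\eu^{a/\eps}\,\Phi_1\psi$.
\end{proof}

\begin{proposition}\label{PropertiesProp}
\begin{enumerate}
\item One has $N(f\starB g)=Nf\star_0^BNg$, and $u\star_0^Bf=uf$ for
      $u\in\Cinf(Q)$.
\item If $B=\lambda B_1$, then $\starB$ is homogeneous, i.e.\ $\Hh$ is a
      derivation.
\item Let $\kappa=1/2$. Then $C_1$ is antisymmetric. If $B$ is real, complex
      conjugation is an anti-automorphism. If $B$ is real and even in
      $\lambda$, the product is of Weyl type.
\end{enumerate}
\end{proposition}
\begin{proof}
The first part is immediate from (\ref{RhoDef}). For the second take
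$A=\lambda A_1$. Then $a/\eps$ is free of $\lambda$, and $\Hh$ commutes with
$N$. So $\varrho^A(\Hh f)=\dl\varrho^A(f)$, and $\dl$ is a derivation for the
composition of operators.

For the third part let a prime denote either complex conjugation or the
substitution $\lambda\mapsto-\lambda$. In both cases $\eps'=-\eps$, so
$\brac{f,K}'=\brac{f',K'(x,-v)}$. The reflection $v\mapsto-v$ exchanges
$\Phi_{1/2}$ with $\Phi_{-1/2}$ and changes the sign of $a_{1/2}$. Hence
(\ref{Weak}) gives
\[
   \Big(\int\varphi\,\varrho^A(f)\psi\;\mu\Big)'
   =\int\psi'\,\varrho^{A'}(f')\varphi'\;\mu .
\]
Transposition reverses products, and therefore
$(f\star_{1/2}^Bg)'=g'\star_{1/2}^{B'}f'$. This proves the last two assertions.
For $\lambda\mapsto-\lambda$ it also proves the first, because the products for
$B$ and $B'$ have the same $C_1$ by Lemma~\ref{StableLem}.
\end{proof}

It remains to compare definitions. Only the defining formulas of \cite{BNPW}
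are used for this.

\begin{proposition}\label{SameProp}
The product $\starB$ coincides with the product so denoted in \cite{BNPW}.
\end{proposition}
\begin{proof}
Identify symmetric covariant tensors with polynomials $G$ in $v$. The symmetric
covariant derivative $\mathsf D=dq^j\vee\nabla_j$ of \cite{BNPW} then becomes
$Z$, the operator $\mathsf F(G)$ becomes $G(q,\partial_p)$, and $N_\kappa$ is
our $N$. The product $\star_0$ used there is characterized by the fact that the
polynomials form a subalgebra, represented by the operators
$\psi\mapsto\mathsf F(\eu^{\eps\mathsf D}\psi)f|_{p=0}=\brac{f,\Phi_1\psi}$
(cf.~\cite[Sect.~2.1]{KNP}). The product $\star_\kappa$ is its transform under
$N$. So the definitions agree for $B=0$.

For general $B$ the product of \cite{BNPW} is given locally by
$\mathcal A(\mathcal A^{-1}f\star_\kappa\mathcal A^{-1}g)$, where
\[
   \mathcal A^{-1}=\tau^*\circ\exp\mathsf F\left(
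   \frac{\eu^{(1-\kappa)\eps\mathsf D}-\eu^{-\kappa\eps\mathsf D}}
        {\eps\mathsf D}\,A-A_0\right).
\]
The fraction equals $\int_{-\kappa}^{1-\kappa}\eu^{t\eps\mathsf D}dt$, and
$\tau^*=\exp\mathsf F(A_0)$ on $\Pol(U)$. Thus
$\mathcal A^{-1}=\exp(a_\kappa(q,\eps\partial_p)/\eps)$ on $\Pol(U)$. By
(\ref{Weak}) and (\ref{Rules}) this means
$\varrho^A=\varrho^0\circ\mathcal A^{-1}$. Hence that product satisfies
(\ref{Mult}) as well.
\end{proof}

\section{The characteristic class and the classification}
\label{ClassSec}

We now compute the two parts of (\ref{ClassDef}).

\begin{theorem}\label{ClassThm}
The characteristic class of $\starB$ is $[\pi^*B]/\im\lambda$.
\end{theorem}
\begin{proof}
By Proposition~\ref{PropertiesProp} we may assume $\kappa=1/2$, and then $C_1$
is antisymmetric. Comparing the coefficient of $\lambda^2$ in (\ref{CCR}) with
(\ref{C2}) and (\ref{bOnCoord}) gives $\vartheta=-\im\,\pi^*B_1$. So the
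constant term of the class is as claimed.

Choose a good cover of $Q$ by chart domains $U_j$, with potentials $A^j$,
operators $T_j$ as in Lemma~\ref{KeyLem}, and $A^j-A^i=dc^{ij}$. The sets
$T^*U_j$ form a good cover of $T^*Q$. The operator $\Hh_j=T_j^{-1}\Hh T_j$ is a
derivation of $\starB$. By (\ref{TDef}) it is an Euler derivation, whose vector
field is the push-forward of $p_l\partial_{p_l}$ under $\tau$. On polynomials
it is just differentiation of operators with respect to $\lambda$:
\[
   \varrho^{A^j}(\Hh_jf)=\dl\,\varrho^{A^j}(f).
\]
By (\ref{Gauge}) we have $\varrho^{A^j}(f)=\varrho^{A^i}(f)^u$ with
$u=c^{ij}/\eps$. Applying $\dl$ and using (\ref{DerivConj}) we get
\[
   \varrho^{A^j}(\Hh_jf)=\varrho^{A^j}(\Hh_if)-\big[\dl u,\varrho^{A^j}(f)\big].
\]
Since $\varrho^{A^j}$ is an injective homomorphism which fixes functions on
$U_j$, this says
\[
   \Hh_j-\Hh_i=\frac1\lambda\,\ad(d_{ij}),\qquad
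   d_{ij}=\lambda^2\partial_\lambda\frac{c^{ij}}{\im\lambda}.
\]
Hence $d(\starB)=\lambda^2\partial_\lambda\big([\pi^*B]/\im\lambda\big)$, which
determines all the other terms.
\end{proof}

The relations (\ref{CCR}) also show that changing $B$ provides exactly the
freedom needed to match an arbitrary star product.

\begin{theorem}\label{ExhaustThm}
Every star product $\star$ on $(T^*Q,\omega+\pi^*B_0)$ is equivalent to
$\starB$ for some series $B$ of closed two-forms with leading term $B_0$.
\end{theorem}
\begin{proof}
Suppose that $\star\equiv\starB$ modulo $\lambda^{k+1}$. For $k=0$ this holds
with $B=B_0$. We shall improve the congruence by one order. Let $C$ be the
coefficient of $\lambda^{k+1}$ in the difference of the two products. By
associativity $C$ is a cocycle, so it has the form (\ref{HKR}) with $S1=0$.
Hence the commutators satisfy
\[
   [f,g]_\star-[f,g]_{\starB}=\eps\lambda^k\,\vartheta(X_f,X_g)+O(\lambda^{k+2})
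\]
for a two-form $\vartheta$, which vanishes if and only if $\Lambda$ does.

We first arrange that $\vartheta=0$. For $k=0$ this is automatic, since the
Poisson brackets agree. Let $k\ge1$. The difference of the two Jacobi
identities reads, in order $\lambda^{k+2}$,
\[
   0=\sum_{\rm cyclic}\Big(\{\vartheta(X_f,X_g),h\}
     +\vartheta(X_{\{f,g\}},X_h)\Big)=d\vartheta(X_f,X_g,X_h).
\]
As $T^*Q$ retracts onto $Q$, we can write $\vartheta=\pi^*b+d\theta$ with a
closed two-form $b$ on $Q$. Define the vector field $Y$ by $i_Y\varpi=\theta$.
Transform $\star$ by $\id+\lambda^kY$ and replace $B$ by $B+\lambda^kb$.
Neither product changes modulo $\lambda^{k+1}$, because $Y$ is a derivation and
by Lemma~\ref{StableLem}. To leading order, the first operation adds
\[
   \im\lambda^{k+1}\big(\{Yf,g\}+\{f,Yg\}-Y\{f,g\}\big)
   =-\eps\lambda^k\,(\Lie_Y\varpi)(X_f,X_g)
\]
to $[f,g]_\star$, so it subtracts $d\theta$ from $\vartheta$. The second
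subtracts $\pi^*b$, as one sees on the canonical coordinates from (\ref{CCR})
and (\ref{bOnCoord}). Thus the new $\vartheta$ is zero.

Now the new $C$ has the form $C(f,g)=f\,Sg-S(fg)+(Sf)\,g$. Transforming $\star$
by $\id-\lambda^{k+1}S$ gives $\star\equiv\starB$ modulo $\lambda^{k+2}$.

The $k$-th step changes $B$ and the accumulated equivalence only by
$O(\lambda^k)$, so both converge $\lambda$-adically. By Lemma~\ref{StableLem}
the limits have the required property.
\end{proof}

This completes the proof of the theorem of \cite{BNPW}. The general
classification theorem, in the case of these cotangent bundles, is a
consequence.

\begin{corollary}
The class $c$ is a bijection from the equivalence classes of star products on
$(T^*Q,\varpi)$ onto $[\varpi]/\im\lambda+H^2(T^*Q,\C)[[\lambda]]$.
\end{corollary}
\begin{proof}
The map $\pi^*$ is an isomorphism in cohomology. So $c$ is surjective by
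Theorem~\ref{ClassThm}, and it is injective by Theorems~\ref{ClassThm} and
\ref{ExhaustThm} and Lemma~\ref{StableLem}.
\end{proof}

\section{Representations on line bundles}
\label{RepSec}

Since the product was built from operators, its representations require little
extra work. Assume $B_0=0$. A \emph{formal connection} $\nabla^L$ on a complex
line bundle $L\to Q$ is a connection plus a power series in $\lambda$ of
one-forms. A local frame $e$ determines a series $A=O(\lambda)$ by
$\nabla^Le=\eps^{-1}A\,e$. The curvature equals $\im B/\lambda$ precisely when
these $A$ are potentials of $B$.

\begin{corollary}
If $\nabla^L$ has curvature $\im B/\lambda$, then
$\varrho(f)(\psi e)=(\varrho^A(f)\psi)\,e$ defines a representation of
$(\Cinf(T^*Q)[[\lambda]],\starB)$ on $\Gamma^\infty(L)[[\lambda]]$. Two such
representations are equivalent if and only if the formal connections are
isomorphic.
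\end{corollary}
\begin{proof}
The series $\eu^{a/\eps}$ now contains no negative powers of $\lambda$. So the
second expression in (\ref{Pairing}) extends (\ref{RhoDef}) to all smooth $f$.
Each order in $\lambda$ involves only a finite jet of $f$ along the zero
section, hence (\ref{Gauge}) and (\ref{Mult}) remain valid. The frame $\eu^ue$
has the potential $A+\eps\,du$. Thus (\ref{Gauge}) shows that $\varrho$ is well
defined and that isomorphic connections give equivalent representations.

Conversely, an equivalence commutes with $\varrho(u)=u$, so it is a formal
bundle isomorphism. For a vector field $X$ on $Q$ it also commutes with
$\varrho(X^jp_j)=\eps\nabla^L_X+\kappa\eps\,\mathrm{div}_\mu X$, so it
intertwines the connections.
\end{proof}

By the usual theory of line bundles, a pair $(L,\nabla^L)$ with curvature
$\im B/\lambda$ exists exactly when $B_1/2\pi$ is integral and the $B_k$ with
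$k\ge2$ are exact. Two formal connections on the same bundle are isomorphic
exactly when their difference is $dw/w$ for an invertible
$w\in\Cinf(Q)[[\lambda]]$. This means that its leading term is closed with
periods in $2\pi\im\Z$ and that its other terms are exact. These are the
monopole and Aharonov--Bohm conditions of \cite[Sects.~7, 8]{BNPW}.

\end{document}
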